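# Open Wilson Lines to All Loop Orders in Noncommutative Scalar Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large noncommutativity, the nonplanar effective action of $\lambda[\Phi^3]_\star$ theory has been expressed through scalar open Wilson lines at one and two loops. We extend this to all loop orders, every genus and any number $h\ge2$ of boundaries. At small fixed coupling, the sum over graphs of each topology converges. Its limit is an average of products of $h$ polygonal Wilson lines over networks of least length, with one renormalized mass and one renormalized Wilson line coupling. We evaluate the quadratic term at every genus and the cubic term at genus zero. Handles drop out of the quadratic term in three or more dimensions. In two dimensions they survive, and their contributions add up to a factor $\sinh u/u$.

## 1. Introduction and Summary

On a space with $[x^a,x^b]_\star=i\theta^{ab}$, an excitation of momentum $k$ behaves as a dipole of extent $\ell=\theta k$ [1]. In gauge theory such dipoles are created by open Wilson lines [2]. For a contour with $Y(s_*)-Y(0)=\theta k$, the scalar analogue is

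$$
W_k[Y]=\int d^dx\;{\cal P}\exp_\star\Big(-\int_0^{s_*}ds\,\Phi(x+Y(s))\Big)\star e^{ik\cdot x}, \tag{1.1}
$$

with later values of $s$ standing to the right. We say that the line has coupling $\kappa$ if $ds=\kappa|dY|$, and we write $W_k$ when it is straight.

Kiem, Rey, Sato and Yee [3,4] found these operators in the theory

$$
S=\int d^dx\Big[\tfrac12(\partial\Phi)^2+\tfrac12m^2\Phi^2+\tfrac{\lambda}{3!}\Phi\star\Phi\star\Phi\Big].
$$

Their limit, including the weak-field condition made explicit in [6], is

$$
\theta=\bar\theta/\epsilon^2,\qquad k=\epsilon\bar k,\qquad \Phi(x)=\epsilon\,\bar\Phi(\epsilon x),\qquad \epsilon\to0. \tag{1.2}
$$

We take $\bar\Phi$ to be a Schwartz function, so that $W_k$ scales as $\epsilon^{-d}$. They showed that the nonplanar one-loop action becomes $\frac12\int\frac{d^dk}{(2\pi)^d}W_kK_m(\ell)W_{-k}$, with $\kappa=\lambda/4m$. The kernel $K_m$ and the free propagator $\Delta_m$ are

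$$
K_m(y)=\int_a^\infty\frac{dT}{T}\,\frac{e^{-m^2T-y^2/4T}}{(4\pi T)^{d/2}},\qquad
\Delta_m(y)=\int_a^\infty dT\,\frac{e^{-m^2T-y^2/4T}}{(4\pi T)^{d/2}}. \tag{1.3}
$$

For $d=2,3$ we set $a=0$ and use no regulator. For $d\ge4$ we keep a fixed proper-time cutoff $a>0$.

The two-loop amplitudes were computed in [5]. Kiem, Lee, Rey and Sato [6] then obtained, by a saddle-point analysis, a cubic interaction of Wilson lines bent at the Fermat point of the triangle formed by the three dipoles. These computations support Rey's conjecture [7] that open Wilson lines describe the long-distance dipole dynamics in general. They do not, however, determine the limit (1.2) at fixed $\lambda$. A single self-energy correction has relative size proportional to $\lambda^2|\ell|$, which diverges. What is left of the Wilson lines once all loops are summed?

To state the answer, let $\Gamma$ be the sum of one-particle-irreducible (1PI) loop graphs, so that the Euclidean effective action is $S-\Gamma$. Call a face of a ribbon graph *marked* if it carries external legs. Sort the graphs by their genus $g$ and their number $h$ of marked faces:

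$$
\Gamma=\sum_{g,h}\frac1{h!}\int\prod_{f=1}^h\frac{d^dk_f}{(2\pi)^d}\,(2\pi)^d\delta\Big(\sum_fk_f\Big)\,\Gamma_{g,h}(k_1,\dots,k_h).
$$

Here $-k_f$ is the total momentum of the legs on face $f$. The results of [3] and [6] concern the lowest terms of $\Gamma_{0,2}$ and $\Gamma_{0,3}$.

A *network* is a connected ribbon graph with $h$ marked faces and a vector $y_e\in\mathbb R^d$ on each oriented edge, odd under reversal, such that

$$
\sum_{e\in\partial f}y_e=\begin{cases}\ell_f:=\theta k_f,& f\text{ marked},\\ 0,& f\text{ unmarked}.\end{cases} \tag{1.4}
$$

Let $L_g$ be the least value of $\sum_e|y_e|$ over networks of genus $g$, and call a network *minimal* if it attains this value. The successive edges $y_1,y_2,\dots$ of a face $f$ form a polygon $Y_f$ starting at the origin. Put

$$
{\cal W}=e^{i\Omega}\prod_{f=1}^hW_{k_f}[Y_f],\qquad \Omega=\frac12\sum_{\text{all faces}}\ \sum_{i<j}y_i\cdot\theta^{-1}y_j, \tag{1.5}
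$$

where $\theta^{-1}$ is the inverse on the range of $\theta$ and vanishes on its kernel.

Let $M$ and $Z$ be the pole mass and the residue of the full planar propagator. Let $M(w)$ be the pole mass when $w$ is added to $m^2$ on every line that borders one chosen side of that propagator. All the limiting Wilson lines below have the coupling

$$
\kappa=\frac\lambda2\,\frac{dM(w)}{dw}\Big|_{w=0}. \tag{1.6}
$$

We prove that there is $\lambda_0(d,m,a)>0$ such that the following statements hold for $0<\lambda<\lambda_0$, for $\theta$ of any rank, and for fixed $\bar k_f$ with all $\ell_f\neq0$.

**(I) Every topology.** For every $g\ge0$ and $h\ge2$, the sum over all loop orders and all external legs converges absolutely for small $\epsilon$, and

$$
\Gamma_{g,h}={\cal K}_{g,h}\Big[\int d\nu\;{\cal W}+O(\epsilon^{\alpha-hd})\Big],\qquad \log{\cal K}_{g,h}=-ML_g+O(|\log\epsilon|), \tag{1.7}
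$$

for some $\alpha>0$. Here $\nu$ is a probability measure on minimal networks. Neither $\nu$ nor the positive kernel ${\cal K}_{g,h}$ depends on $\Phi$.

**(II) The quadratic term.** At every genus,

$$
\Gamma_{g,2}=K_M(\ell)\big[c_g\,W_kW_{-k}+o(\epsilon^{-2d})\big],\qquad
c_g=\begin{cases}\delta_{g,0},& d\ge3,\\ u^{2g}/(2g+1)!,& d=2.\end{cases} \tag{1.8}
$$

The parameter $u$ stays fixed in the limit (1.2):

$$
u=\frac{Z^2{\cal A}_4}{16\pi M^2}\,|\theta^{12}|k^2=\Big(\frac{\lambda^2}{32\pi m^4}+O(\lambda^4)\Big)|\theta^{12}|k^2. \tag{1.9}
$$

Here ${\cal A}_4$ is the ordered, planar, connected and amputated four-point function at momenta $(p,-p,p,-p)$ with $p^2=-M^2$. Thus for $d\ge3$ the formula of [3] holds to all orders after the replacements $m\to M$ and $\lambda/4m\to\kappa$. For $d=2$, the sum of the limits over all genera carries the further factor $\sinh u/u$.

**(III) The cubic term.** For $(g,h)=(0,3)$, the average in (1.7) is the value of ${\cal W}$ on the Fermat network of [6]. If the triangle with sides $\ell_f$ has corners $P_i$ and all its angles below $120^\circ$, then

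$$
{\cal K}_{0,3}=(1+o(1))\,Z^3{\cal A}_3^2\int d^dx\prod_{i=1}^3\Delta_M(x-P_i). \tag{1.10}
$$

Here ${\cal A}_3=\lambda/2+O(\lambda^3)$ is the ordered planar 1PI vertex at $p_i^2=-M^2$.

Several earlier ideas enter. Our starting formula combines the worldline method of [4,5] with the bilocal form of the propagator [8], and reorganizes the phase rules of [9]. The convergence of planar series goes back to [10]. The renewal argument and the role of least-length networks are adapted from Ornstein–Zernike theory [11]. The appearance of the pole mass parallels Lüscher's finite-size analysis [12]. The counting that produces $\sinh u/u$ is familiar from BMN correlators [13].

## 2. Scalar Open Wilson Lines on Ribbon Graphs

We set $m=1$ and $\gamma=\lambda/2$. Our convention is $e^{ipx}\star e^{iqx}=e^{-\frac i2p\wedge q}e^{i(p+q)x}$, with $p\wedge q=p\cdot\theta q$. Positive constants $c,C$ are independent of $\epsilon$, and $O(\epsilon^\infty)$ means smaller than every power of $\epsilon$.

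### 2.1 Dipole Relation on Every Face

In the background $\Phi$, the fluctuation $\varphi$ has the cubic vertex $-\gamma$ and the kinetic operator

$$H\varphi=(-\partial^2+1)\varphi+\gamma(\Phi\star\varphi+\varphi\star\Phi).$$

Hence $\Gamma$ is $-\frac12{\rm Tr}\log H$ plus a sum over connected cubic ribbon graphs without bridges.

Suppose first that $\theta$ is invertible, of rank $r=d$. Conjugation by ${\sf T}_y=e^{ix\cdot\theta^{-1}y}$ is then translation by $y$. Let $d\mu_y$ be the measure on Brownian paths $X:[0,T]\to\mathbb R^d$ from $0$ to $y$, with $T$ weighted as in (1.3), so that its total mass is $\Delta_1(y)$. The Feynman–Kac formula gives the propagator as

$$
\int_a^\infty dT\,e^{-TH}\varphi=\int d^dy\int d\mu_y\;U[X]\star\varphi\star U[\bar X],
$$

$$
U[X]={\cal P}\exp_\star\Big(-\gamma\int_0^Tdt\,\Phi(x+X(t))\Big)\star{\sf T}_y ,
$$

where $\bar X(t)=X(T-t)-y$ is the reversed path.

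Under the Weyl correspondence $\int d^rx={\cal N}\,{\rm Tr}$, with ${\cal N}=(2\pi)^{r/2}|{\rm Pf}\,\theta|$. The contraction is therefore $\langle\varphi_{ij}\varphi_{kl}\rangle={\cal N}^{-1}\int U[X]_{il}U[\bar X]_{kj}$. A graph with $V$ vertices, $E$ edges and $F$ faces gives $(-\gamma)^V{\cal N}^{V-E}$ times one trace of $U$'s per face.

In each trace, move all the ${\sf T}$'s to the right. This joins the paths into one contour $Y_f$. The trace becomes ${\cal N}^{-1}W_{k_f}[Y_f]$ times the phase of that face in (1.5), with $ds=\gamma\,dt$ and $\theta k_f=\sum_{\partial f}y_e$. By cyclicity, the result does not depend on the corner at which we start.

A face without legs has $W=(2\pi)^r\delta(k_f)={\cal N}^2\delta(\sum_{\partial f}y_e)$. For $h-1$ of the marked faces we insert $1=\int\frac{d^rk_f}{(2\pi)^r}{\cal N}^2\delta(\theta k_f-\sum_{\partial f}y_e)$. The total power of ${\cal N}$ is then $V-E-F+2(F-1)=-2g$, and

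$$
\Gamma_{g,h}={\cal N}^{-2g}\sum_G\frac{\gamma^V}{|{\rm Aut}\,G|}\int d\omega_G\prod_e\int d\mu_{y_e}\;{\cal W}. \tag{2.1}
$$

Here $d\omega_G$ is $\prod_ed^ry_e$ times $F-1$ delta functions imposing (1.4), and ${\cal W}$ is evaluated on the Brownian contours. The one-loop term enters $\Gamma_{0,2}$ as a circle with weight $d\mu_\ell/T$.

If $r<d$, we apply the same steps in the range of $\theta$. The vertices keep ordinary positions in $\ker\theta$, and $d\omega_G$ includes the integral over their relative positions. Each contour starts at the $\ker\theta$ position of its first vertex. Fourier transformation in the common translation supplies the remaining components of the $k_f$, and (2.1) is unchanged.

To solve the constraints, choose a spanning tree of $G$ and a disjoint spanning tree of the dual graph. Then, with unit Jacobian,

$$
y_e=x_{v'}-x_v+\beta_e\qquad(e=vv'). \tag{2.2}
$$

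There are $V-1$ free positions $x_v\in\mathbb R^d$. The shifts $\beta_e$ vanish on the first tree and are fixed by (1.4) on the second. On the remaining $2g$ edges they are free variables in $\mathbb R^r$. Each shift is a sum of $y$'s around a cycle, so $|\beta_e|\le\sum_{e'}|y_{e'}|$.

A cubic vacuum graph has even $V$, so the measure in (2.1) is positive. We define ${\cal K}_{g,h}$ as its total mass and write

$$
\Gamma_{g,h}={\cal K}_{g,h}\,\langle{\cal W}\rangle . \tag{2.3}
$$

The probability law in (2.3) does not depend on $\Phi$.

We also need continuity of the Wilson line in its contour. The $n$-th term of (1.1) is

$$
(-1)^n\!\!\int_{s_1<\dots<s_n}\!\!d^ns\int\prod_j\frac{d^dq_j}{(2\pi)^d}\tilde\Phi(q_j)\,(2\pi)^d\delta\Big(k+\sum_j q_j\Big)\,e^{i\sum_j q_j\cdot Y(s_j)-\frac i2\sum_{i<j}q_i\wedge q_j}.
$$

It is bounded by $\epsilon^{-d}(C\epsilon s_*)^n/n!$, and an extra factor $\sum_j|q_j|$ multiplies this bound by $Cn\epsilon$. Therefore

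$$
|W_k[Y]|\le\epsilon^{-d}e^{C\epsilon s_*},\qquad |W_k[Y]-W_k[Y']|\le C\epsilon^{1-d}\zeta . \tag{2.4}
$$

The second bound applies when $s_*,s_*'=O(1/\epsilon)$, $|s_*-s'_*|\le\zeta$, and $|Y-Y'|\le\zeta$ on the common interval.

### 2.2 Bounds on Graphs

We use the following theorem of Nash-Williams and Edmonds [14]. The largest number of edges of a graph that $j$ forests can cover is

$$
\min_B\,\big(E-|B|+j\,{\rm rk}\,B\big). \tag{2.5}
$$

Here $B$ runs over sets of edges, and ${\rm rk}\,B$ is the number of edges in a spanning forest of $B$.

Let $\|f\|=\|f\|_1+\|f\|_{5/2}+\|f\,1_{|y|\ge1}\|_5$. For any connected subgraph of a graph in (2.1), and for $f_e\ge0$, we claim that

$$
\int\prod_{v\ne v_0}d^dx_v\prod_ef_e(x_{v'}-x_v+\beta_e)\le3\prod_e\|f_e\|. \tag{2.6}
$$

In a bridgeless cubic graph, a proper subset of $n$ vertices spans at most $\lfloor(3n-2)/2\rfloor\le2(n-1)$ edges. The whole graph obeys the last bound too if $V\ge4$. By (2.5), two spanning trees then cover all the edges of the subgraph. Write $f_e=f_e^{1/2}f_e^{1/2}$ on their common edges and apply the Cauchy–Schwarz inequality. Each edge contributes $\|f_e\|_1$ or $\|f_e\|_2$, and both are at most $\|f_e\|$.

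The only exception is the graph with two vertices and three edges. There (1.4) forces some $|y_e|\ge1$ for small $\epsilon$. Hölder's inequality, with exponent $5$ on that edge and $5/2$ on the others, gives (2.6).

The number of rooted maps of genus $g$ with $E$ edges is asymptotic to a constant times $E^{5(g-1)/2}12^E$ [15]. Marking faces adds a power of $E$. Hence a sum over our graphs with terms bounded by a multiple of $\gamma^VC_0^E$ converges for $\gamma$ below a threshold that depends only on $C_0$.

Define the *size* of a path as $\rho=T+\max_t|X(t)|$, and the size of a collection of paths as the sum of their sizes. A Brownian bridge of duration $T$ from $0$ to $0$ obeys $\mathbb E\,e^{\eta\max|X|}\le Ce^{C\eta^2T}$. Therefore

$$
\int d\mu_y\,e^{\eta\rho}\le Ce^{\eta|y|}\Delta_{m'}(y),\qquad m'^2=1-\eta-C\eta^2. \tag{2.7}
$$

The singularity of $\Delta_{m'}$ at the origin is at worst $1/|y|$. We can thus fix $\eta>0$ so that $e^{3|y|/4}$ times (2.7) has finite norm.

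### 2.3 Dressed Propagator and Straight Wilson Lines

Let $\Sigma(x)$ be the sum of planar 1PI two-point graphs, with both legs on the outer face and all inner faces unmarked. The two sides of such a graph are edge-disjoint walks between its legs, so $|x|\le\frac12\sum_e|y_e|$. Section 2.2 then gives, for small $\gamma$,

$$
\int d\Sigma\;e^{3|x|/2+\eta\rho}\le C\gamma^2, \tag{2.8}
$$

where the integral runs over graphs, positions and paths.

The dressed propagator is $D=\Delta_1+\Delta_1*\Sigma*\Delta_1+\cdots$. Let $D^\sharp$ be the same sum with the weight $e^{\eta\rho}$ inserted. Young's inequality and the geometric series give

$$
\|e^{3|y|/4}D^\sharp\|\le C_0, \tag{2.9}
$$

uniformly for small $\gamma$. The constant $C_0$ is independent of $g$ and $h$, and this is why $\lambda_0$ is too.

**The pole.** Put $z=p^2$. By (2.8) and rotation invariance, $b(z)=e^{-a(z+1)}\tilde\Sigma(z)$ is analytic in the region $\Pi=\{|{\rm Im}\sqrt z|\le3/2\}$, and $|b|\le\frac14$ there for small $\gamma$. We have

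$$\tilde D=\frac{e^{-a(z+1)}}{z+1-b(z)}.$$

By Rouché's theorem on the circle $|z+1|=\frac12$, the denominator has exactly one zero $z=-M^2$ in $\Pi$. Since $b>0$ on the negative axis, $\frac34\le M^2<1$.

Let $Z$ be the residue. Then $\tilde D-Z\tilde\Delta_M-(1-Z)\tilde\Delta_2$ is analytic in $\Pi$. It is $O(|p|^{-4})$ for $a=0$ and has Gaussian decay for $a>0$, so it is integrable. Shifting the contour to $|{\rm Im}\,p|=3/2$ gives

$$
D=Z\Delta_M+(1-Z)\Delta_2+O(e^{-3|y|/2}),\qquad c\,\Delta_M\le D\le C\Delta_M. \tag{2.10}
$$

For bounded $y$ the lower bound follows from $D\ge\Delta_1$.

**The genus-zero quadratic kernel.** Consider a graph in ${\cal K}_{0,2}$. If its marked faces share no edge, then $\sum|y_e|\ge2|\ell|$. By (2.6), such graphs add up to $O(e^{-3|\ell|/2})$.

If the marked faces share $n\ge1$ edges, the graph is a ring of $n$ self-energies. The rings and the one-loop circle add up to $K_1+\sum_{n\ge1}\frac1n(\Delta_1*\Sigma)^{*n}$, evaluated at $\ell$. After subtraction of $K_M$, the Fourier transform of this function is

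$$-\log\frac{z+1-b(z)}{z+M^2}+(\text{an entire function, absent for }a=0).$$

This is analytic in $\Pi$. For $a>0$ it has Gaussian decay. For $a=0$ it equals $(b+M^2-1)/(z+4)+O(|p|^{-4})$. The first term is the transform of $\Delta_2*\Sigma+(M^2-1)\Delta_2$, which is $O(e^{-3|\ell|/2})$ by (2.6). Shifting the contour in the integrable part, we obtain

$$
{\cal K}_{0,2}=K_M(\ell)+O(e^{-3|\ell|/2}). \tag{2.11}
$$

**Straightness.** Each side of a configuration contributing to $D$ is a path $X(t)$, obtained by joining the paths along that side. Put $\delta=\epsilon^{-2/3}$. Call the configuration *straight* if, for some unit vector $\mathbf n$, both sides obey

$$
|X(t)-(\gamma/\kappa)\,t\,\mathbf n|\le\delta\quad\text{for all }t. \tag{2.12}
$$

Let $D'$ be the part of $D$ that is not straight. We claim that, for each fixed $C_1$,

$$
\big\|e^{M|y|}D'(y)\,1_{|y|\le C_1/\epsilon}\big\|=O(\epsilon^\infty). \tag{2.13}
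$$

A configuration is one free line followed by $j\ge0$ steps, where a step is a self-energy followed by a free line. Weight each piece by $e^{M\mathbf n\cdot y}$, with $y$ its displacement. The total weight of a step is then $\tilde\Delta_1\tilde\Sigma|_{z=-M^2}=1$. The steps thus become independent random variables with a common probability law. By (2.7), (2.8) and $M<1$, their sizes have an exponential moment, and so does the size of the first line.

A step has mean displacement $\bar y\,\mathbf n$ with $\bar y>0$. By reflection of the graph, it has the same mean proper time $\bar t$ on both sides. The shifted pole is determined by $\int_{\rm step}e^{M(w)\mathbf n\cdot y-wt}=1$. Differentiation gives $M'(0)=\bar t/\bar y$, and so $\bar y/\bar t=\gamma/\kappa$ by (1.6).

Now apply Chernoff's bound. For $j>C_2/\epsilon$ with $C_2$ large, the event $|y|\le C_1/\epsilon$ has weight at most $Ce^{-cj}$. For $j\le C_2/\epsilon$, exclude a set of weight $\epsilon^{-C}e^{-c\epsilon\delta^2}$. On the rest, all sizes are below $c\delta$, and all partial sums of displacements and proper times lie within $c\delta$ of their means. These conditions imply (2.12).

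There is a set of $\epsilon^{-C}$ directions $\mathbf n$ such that every $y$ with $|y|\le C_1/\epsilon$ satisfies $\mathbf n\cdot y\ge|y|-1$ for one of them. Summing over these directions proves (2.13) in $L^1$. The other two norms follow by interpolation, because by (2.10) the function is bounded for $|y|\ge1$ and has $L^{11/4}$ norm at most $\epsilon^{-C}$.

## 3. All-Loop Effective Action in $\lambda[\Phi^3]_\star$ Theory

### 3.1 Minimal Networks and Skeletons

Three moves preserve (1.4) and do not increase the length of a network:

- deleting an edge that separates an unmarked face from another face;
- contracting a bridge;
- fusing the two edges at a two-valent vertex.

They lead to one of finitely many bridgeless graphs with $h$ faces, so minimal networks exist. If $2g+h\ge3$, all valences in the reduced graph are at least three. In a minimal network, only edges that separate two different marked faces can be nonzero. All its $y_e$ lie in the range of $\theta$, since otherwise projection would shorten it.

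Assume for now that $2g+h\ge3$. An *insertion* is a set of vertices, left by exactly two edges, that spans a term of $\Sigma$, $\Sigma*\Delta_1*\Sigma$, and so on. Equivalently, two edges leave it and all its cycles are null-homologous in the surface punctured at the marked faces. A *skeleton* is a graph with no insertion.

Let $U,U'$ be insertions that overlap or are adjacent. Writing $\partial$ for the set of leaving edges, we have

$$|\partial(U\cup U')|+|\partial(U\cap U')|+2\,\#\{\text{edges from }U\setminus U'\text{ to }U'\setminus U\}=4 .$$

Every nonempty proper set of vertices is left by at least two edges. If $U\cup U'$ were the whole graph, the graph would therefore have at most one independent cycle beyond those of $U$ and $U'$. This is impossible, since the homology has rank $2g+h-1\ge2$. So the union is proper. The identity then shows that it is left by two edges and has no new cycle, and it is again an insertion.

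Maximal insertions are consequently disjoint and non-adjacent. This justifies the usual skeleton expansion: (2.1) is a sum over skeletons with $D$ on every edge.

The key geometric fact is the following. *Every skeleton has a set of at most $7g+4h$ edges, which we call principal, such that each network on it obeys*

$$
\Lambda:=\sum_{\rm principal}|y_e|+\frac23\sum_{\rm other}|y_e|\ \ge\ L_g. \tag{3.1}
$$

To prove it, take a set $B$ of at least two edges of the dual graph, none of them a loop. It cuts the surface into $R\ge1+|B|-{\rm rk}\,B-2g$ regions, each with at least two sides. A region with exactly two sides must contain a handle or a marked face, since otherwise it would contain an insertion. There are at most $g+h$ such regions. Hence $2|B|\ge3R-g-h$, which gives

$$|B|\le3\,{\rm rk}\,B+7g+h .$$

This also holds trivially for $|B|\le1$. By (2.5), three disjoint dual forests cover all but $7g+h$ of the dual edges that are not loops. Remove at most $h-1$ edges from each forest, so that no tree joins two marked faces. The principal edges are those whose duals are not loops and are now uncovered.

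Deleting from the skeleton the edges dual to one forest merges faces, but never two marked ones. The result is a network of the same genus. Edges dual to loops cancel in (1.4), so their vectors may be set to zero. The remaining length is at least $L_g$. Averaging over the three forests gives (3.1).

For $(g,h)=(0,2)$ we use the rings of Section 2.3 in place of skeletons. Keep the first self-energy with its bare edges, and regard the rest of the ring as one principal edge carrying a term of $D$. The factor $1/n$ may be dropped in upper bounds. Inequality (3.1) holds with $L_0=|\ell|$, because $|x|\le\frac12\sum|y_e|$ for a self-energy. The remaining graphs, including the circle, have total mass $O(e^{-|\ell|})$. By (2.11) and $M<1$, their probability is $O(\epsilon^\infty)$.

### 3.2 Effective Action: Non-planar Part

We now prove (I).

**Lower bound.** For $2g+h\ge3$, take a reduced minimal network and replace each vertex by an unmarked polygon of zero size. The new graph is cubic and bridgeless. Its unmarked faces are mutually non-adjacent and have at least three sides, so it is a skeleton. Integrating over a unit neighbourhood of this network and using (2.10) gives

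$$
{\cal K}_{g,h}\ge\epsilon^{C}e^{-ML_g}. \tag{3.2}
$$

For $(g,h)=(0,2)$ this follows from (2.11).

**Upper bound.** Let $\rho_0$ be the total size of all paths on the non-principal edges. We claim that

$$
{\cal K}_{g,h}\,\big\langle e^{(\Lambda-L_g)/2+\eta\rho_0}\big\rangle\le\epsilon^{-C}e^{-ML_g}. \tag{3.3}
$$

On principal edges put $f_e=e^{(M-\epsilon)|y|}D$, which has norm at most $\epsilon^{-C}$. On the other edges put $f_e=e^{3|y|/4}D^\sharp$, which has norm at most $C_0$. By (3.1) and $M-2\epsilon\ge\frac12$, the integrand is at most

$$
e^{-(M-\epsilon)\Lambda+(\Lambda-L_g)/2}\prod_ef_e\ \le\ e^{-(M-2\epsilon)L_g}\,e^{-\epsilon\Lambda}\prod_ef_e .
$$

Each free shift in (2.2) obeys $|\beta_e|\le\frac32\Lambda$, so the factor $e^{-\epsilon\Lambda}$ bounds the integral over shifts by a power of $1/\epsilon$. We apply (2.6) to the positions. The number of principal edges is bounded, and $\epsilon L_g$ is constant. Each skeleton thus contributes at most $\epsilon^{-C}e^{-ML_g}\gamma^VC_0^E$. The sum converges, which proves (3.3). Together with (3.2), this gives the second half of (1.7).

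Let $T_{\rm tot}$ be the total proper time of a graph. Inserting $e^{C_3\epsilon T_{\rm tot}}$ amounts to replacing $m^2=1$ by $1-C_3\epsilon$. The upper bounds above are uniform for $m^2$ near $1$. By (2.8) and the implicit function theorem, $M$ changes by $O(\epsilon)$. Hence, for each fixed $C_3$,

$$
\langle e^{C_3\epsilon T_{\rm tot}}\rangle\le\epsilon^{-C}. \tag{3.4}
$$

With the termwise estimate behind (2.4), this proves absolute convergence of $\Gamma_{g,h}$. It also gives $\langle|{\cal W}|^2\rangle\le\epsilon^{-C}$.

**Concentration.** Call a configuration *typical* if $\Lambda\le L_g+\delta$, $\rho_0\le\delta$, and every principal edge is straight. By (3.2), (3.3) and Markov's inequality, the first two conditions fail with probability $O(\epsilon^\infty)$. When they hold, every $|y_e|$ is $O(1/\epsilon)$. Repeating the proof of (3.3) with (2.13) on one principal edge shows that the third condition also fails with probability $O(\epsilon^\infty)$. By the Cauchy–Schwarz inequality, the configurations that are not typical contribute $O(\epsilon^\infty)$ to $\langle{\cal W}\rangle$.

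**Passage to a minimal network.** On a given skeleton, set the non-principal edges to zero. Consider the conditions (1.4) and $\sum|y_e|\le L_g$ as a system for the rescaled principal vectors $\epsilon y_e$. This system is independent of $\epsilon$. Only finitely many such systems occur, because there are at most $7g+4h$ unknown vectors and each enters at most two face equations.

A typical configuration solves its system up to an error $O(\epsilon\delta)=O(\epsilon^{1/3})$. For small $\epsilon$, compactness implies that the system has an exact solution.

We now use the Łojasiewicz inequality [16]: if $\phi,\psi$ are continuous semialgebraic functions on a compact semialgebraic set, and $\psi$ vanishes wherever $\phi$ does, then $|\psi|^N\le C|\phi|$ for some $N$. Take $\phi$ to be the error and $\psi$ the distance to the solution set. The nearest solution $y'$, with ties broken lexicographically, is a minimal network on the same skeleton, and

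$$
\sum_e|y_e-y'_e|\le C\epsilon^{\alpha-1}\qquad\text{for some }0<\alpha\le\tfrac13 . \tag{3.5}
$$

Let $\nu$ be the law of $y'$, conditioned on the configuration being typical.

It remains to compare the two values of ${\cal W}$. Start each marked face at a vertex of the skeleton. The terms of $\Omega$ are signed symplectic areas. By additivity of area, $\Omega$ is unchanged when each dressed propagator is replaced by one edge with the same displacement. Then (3.5) and $\theta^{-1}=O(\epsilon^2)$ give $|\Omega(y)-\Omega(y')|\le C\epsilon^\alpha$.

On a principal edge, (2.12) says that the contour is within $\delta$ of $s\,\mathbf n/\kappa$, where $s=\gamma t$. This is a straight Wilson line of coupling $\kappa$. The other edges contribute $O(\delta)$ in total, both to $s$ and to the displacement. Each Brownian contour is therefore within $\zeta=C\epsilon^{\alpha-1}$ of the corresponding polygon of $y'$, in the sense of (2.4). Hence ${\cal W}$ changes by $O(\epsilon^{\alpha-hd})$, which completes the proof of (1.7).

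### 3.3 Explicit Calculations

**Two boundaries.** The edges that have face 1 on exactly one side add up to $\ell$, so $L_g\ge|\ell|$. A single loop with handles of zero size attains this bound. In a minimal network, all nonzero edges therefore separate the two marked faces and point along $\ell$. Thus $\Omega=0$ and ${\cal W}=W_kW_{-k}$. For $g=0$, (2.11) now gives (1.8).

Let $g\ge1$. Suppose that the marked faces of a skeleton share $n$ edges, and call its other edges *inner*. In a typical configuration $n\ge1$, and by (3.5) the inner edges have total length $O(\epsilon^{\alpha-1})$. We may impose these restrictions when computing ${\cal K}_{g,2}$.

The duals of the shared edges cut the surface into regions with even numbers of sides. Each region contains one connected cluster of inner edges. No region is a two-sided disc, so there are at most $n/2$ discs. Euler's formula gives $2-2g\le2-n+n/2$, that is,

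$$
n\le4g .
$$

Equality holds exactly when the regions are $2g$ four-sided discs.

Let $\xi$ be the sum of the inner edges along face 1. The shared edges are constrained to add up to $\ell-\xi$, while the unmarked faces constrain only inner edges. The inner edges along face 2 add up to $-\xi$, so $|\xi|\le\frac12\sum_{\rm inner}|y_e|$. Applying (2.6) and (2.9) to each cluster gives

$$
\sum_G\gamma^V\int d\omega_{\rm inner}\prod_{\rm inner}D(y_e)\;e^{|\xi|}<\infty . \tag{3.6}
$$

Here each cluster is integrated modulo its own translations. The clusters have a bounded number of free shifts, which are integrated using the spare factor $e^{-\sum|y_e|/4}$.

Suppose first that $\theta$ is invertible. The shared edges then integrate to $D^{*n}(\ell-\xi)$. From (2.10) and the saddle point $T=|x|/2M$ in (1.3),

$$
D^{*n}(x)=(1+o(1))\,\frac{Z^n}{(n-1)!}\Big(\frac{|x|}{2M}\Big)^nK_M(x),\qquad|x|\to\infty. \tag{3.7}
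$$

Put $\mathbf n=\ell/|\ell|$. The ratio $K_M(\ell-\xi)/K_M(\ell)$ tends to $e^{M\mathbf n\cdot\xi}$, and it is at most $Ce^{|\xi|}$ in our range. So (3.6) allows dominated convergence. Since ${\cal N}\propto\epsilon^{-r}$, the skeletons with $n$ shared edges contribute $O(\epsilon^{2gr-n})K_M(\ell)$. Only $d=r=2$ with $n=4g$ survives.

Suppose next that $r<d$. Multiply each shared edge by $e^{(M-\epsilon)\mathbf n\cdot y}$, and compensate by $e^{-(M-\epsilon)(|\ell|-\mathbf n\cdot\xi)}$. Some shared edge has $|y|\ge|\ell|/2n$. Bound its factor by $C\epsilon^{(d-1)/2}$, and use its integral to remove the delta function of face 1.

Integrate every other shared edge over the range of $\theta$. By (2.10), this leaves a function of $y_\perp\in\ker\theta$ bounded by

$$C\int_a^\infty dT\;T^{-(d-r)/2}\,e^{-c\epsilon T-y_\perp^2/4T}.$$

Its integral is $O(\epsilon^{-1})$ and its supremum is $O(\epsilon^{-1/2})$. These edges still connect the clusters, because the graph has no bridge. Use the integral on a spanning tree and the supremum on the remaining $j$ edges.

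Since $K_M(\ell)$ is of order $\epsilon^{(d+1)/2}e^{-M|\ell|}$, the contribution is $O(\epsilon^{2gr-n+j/2})K_M(\ell)$. For $n=4g$ we have $j=2g$, so the exponent is always at least one. This proves (1.8) for $d\ge3$.

Finally take $d=2$ and $n=4g$. Shrinking the clusters gives a four-valent graph with two faces, which alternate around each of its $2g$ vertices. Each vertex may be filled with any planar amputated four-point graph. A one-particle exchange line does not become a bridge, since the marked face that does not border it passes through both halves of the cluster. With the weight $e^{M\mathbf n\cdot\xi}$, the fillings of one vertex add up to ${\cal A}_4$. At tree level there are two exchanges at zero momentum, so ${\cal A}_4=2\gamma^2/m^2+O(\gamma^4)$.

Root the four-valent graph at one of its $4g$ edges. Its vertices pair the $4g$ corners of face 1, which defines a chord diagram. The other sides of the edges form a single face exactly when this diagram has one boundary component. The number of such diagrams is the Harer–Zagier number $(4g)!/[4^g(2g+1)!]$ [17]. Using (3.7), we find

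$$
\frac{{\cal K}_{g,2}}{K_M(\ell)}\ \to\ \frac1{4g}\,\frac{(4g)!}{4^g(2g+1)!}\,\Big(\frac{{\cal A}_4}{\cal N}\Big)^{2g}\frac{Z^{4g}}{(4g-1)!}\Big(\frac{|\ell|}{2M}\Big)^{4g}
=\frac1{(2g+1)!}\Big(\frac{Z^2{\cal A}_4|\ell|^2}{8M^2{\cal N}}\Big)^{2g}.
$$

With ${\cal N}=2\pi|\theta^{12}|$ and $|\ell|=|\theta^{12}||k|$, this is (1.8) and (1.9). In physical terms, a handle costs $\theta^{-2}$ but has four attachment points that slide along the dipole, and $|\ell|^4/\theta^2$ stays finite.

**Three boundaries.** At genus zero, removing null edges and two-valent vertices from a minimal network leaves ${\cal W}$ unchanged. What remains is the graph with two vertices and three edges, possibly with one edge contracted. Its edges are $x-P_i$, where $P_{i+1}-P_i=\ell_i$. The length $\sum_i|x-P_i|$ has a unique minimum, at the Fermat point $x_F$. This proves the first part of (III).

If all angles are below $120^\circ$, the three edges are nonzero, and their directions $\mathbf n_i$ add up to zero. By (3.5), each pair of marked faces shares an edge in a typical skeleton. They cannot share two, since these would enclose an insertion. The skeleton thus consists of two planar 1PI vertices joined by

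$$\prod_{i=1}^3D(x-P_i+\xi_i'-\xi_i).$$

Here $\xi_i$ and $\xi_i'$ locate the legs within the two vertices, with $\xi_1=\xi_1'=0$. We may restrict $x-x_F$, $\xi_i$ and $\xi'_i$ to be $O(\epsilon^{\alpha-1})$.

By (2.10), the ratio of this product to $Z^3\prod_i\Delta_M(x-P_i)$ tends to $e^{M\sum_i\mathbf n_i\cdot(\xi_i-\xi_i')}$. It is bounded by a constant times the same exponential, with $o(1)\sum_i(|\xi_i|+|\xi_i'|)$ added to the exponent. The three outer sides of a 1PI vertex are edge-disjoint, so

$$\Big|\sum_i\mathbf n_i\cdot\xi_i\Big|\le\frac23\sum_{i<j}|\xi_i-\xi_j|\le\frac23\sum_e|y_e| .$$

Since $\frac23<\frac34$, (2.6) and (2.9) allow dominated convergence. Each vertex is evaluated at $p_i=\pm iM\mathbf n_i$ and gives ${\cal A}_3$. The remaining integral over $x$ has width $\epsilon^{-1/2}\ll\epsilon^{\alpha-1}$, so its restriction can be removed. This proves (1.10).

**The constants.** Restore $m$ and take $a=0$. The shift $w$ acts on the free line and on one line of the planar bubble, so

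$$
M^2(w)=m^2+w-\frac{\lambda^2}4\,\frac{\Gamma(2-\frac d2)}{(4\pi)^{d/2}}\int_0^1dx\,\big[x^2(m^2+w)+(1-x)m^2\big]^{\frac d2-2}+O(\lambda^4).
$$

Up to relative corrections of order $\lambda^4$, this gives

$$
d=2:\qquad M^2=m^2-\frac{\lambda^2}{24\sqrt3\,m^2},\qquad \kappa=\frac\lambda{4M}\Big[1+\frac{\lambda^2}{16\pi m^4}\Big(\frac{4\pi}{9\sqrt3}-\frac13\Big)\Big],
$$

$$
d=3:\qquad M^2=m^2-\frac{\lambda^2\log3}{32\pi m},\qquad \kappa=\frac\lambda{4M}\Big[1+\frac{\lambda^2}{64\pi m^3}\Big(\log3-\frac23\Big)\Big].
$$

The Wilson line coupling therefore receives a correction beyond the replacement $m\to M$.

### 3.4 Further Remarks

First, the resummation changes the answer by a large factor. At fixed $\lambda$, the kernel $K_M(\ell)$ exceeds the one-loop kernel by a factor of order $e^{(m-M)|\ell|}$, which diverges in the limit (1.2). The Wilson line form found in [3,6] nevertheless survives, as Rey's conjecture suggests.

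Second, the average in (1.7) is needed because minimal networks can form continuous families. Take $h=4$, with $\ell_1,\ell_2,\ell_3$ at mutual angles below $60^\circ$. Assign the vector $p_f=\ell_f/|\ell_f|$ to these three faces and $p_f=0$ to all others. Then (1.4) gives $\sum_{f\le3}|\ell_f|=\sum_fp_f\cdot\ell_f\le\sum_e|y_e|$. So three loops carrying $\ell_1,\ell_2,\ell_3$ form a minimal network, wherever the first and third are attached to the second. Apart from cases (II) and (III), we have not evaluated $\nu$ or the prefactor of ${\cal K}_{g,h}$ in closed form.

Third, our statements hold at fixed genus and fixed nonzero $\bar\theta\bar k_f$. The factor $\sinh u/u$ is the sum of the limits taken genus by genus. We do not claim convergence of the genus expansion at finite $\epsilon$, which is not expected for a cubic potential. The terms with one boundary, the region $|\theta k_f|\lesssim1/m$, and the removal of the cutoff in $d\ge4$ are not treated here.
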